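# Exact Morphology of Quantum Motion in Semi-Dispersing Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euler characteristic of the thresholded probability density of a wave packet is computed in the short-wavelength limit, with the infinite-time limit taken first. For ergodic planar billiards with flat or dispersing walls and rationally independent levels, it is proved that most snapshots are locally Gaussian random waves. Their maximal Euler characteristic per square wavelength is $2\pi e^{-3/2}$. The hypotheses are verified for explicit families of Sinai billiards. The same value occurs in non-ergodic polygons, while the rectangle, averaged over launch directions, gives a strictly smaller one.

## 1. Introduction

Classical chaos is expected to show in the appearance of wave functions, which Berry compared with random superpositions of plane waves [1]. Kole, Michielsen and De Raedt [2] proposed a quantitative test. They thresholded the density of an evolving wave packet, averaged the Euler characteristic per square wavelength over time, and maximized over the threshold. In their planar simulations the result, $\mu(\chi)$, was 0.97–1.10 for integrable billiards and 1.29–1.38 for non-integrable ones. An exponential law for the density was later observed numerically and derived from an assumption of maximal randomness [3].

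Rigorous work has taken two routes. The first gives weak equidistribution, that is, convergence against fixed test functions. This is known for most eigenfunctions of ergodic billiards [4] and, in position, of rational polygons [5]. It is also known for evolved point sources in negative curvature and on tori [6]. It does not determine an image at the wavelength scale.

The second route gives Gaussian statistics for evolved Lagrangian states on negatively curved manifolds. Ingremeau and Rivera [7] take generic initial phases and send the wavelength $h$ to zero before $t\to\infty$. Ingremeau and Vogel [8] reach $t=o(|\log h|)$ by adding a random perturbation to the Hamiltonian. The test of [2], however, is defined by $t\to\infty$ at fixed wavelength. We know of no earlier Gaussian limit theorem for a chaotic billiard in that regime.

In this paper we prove one, and obtain
$$\mu(\chi)\longrightarrow 2\pi e^{-3/2}=1.4019\ldots$$
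The value is attained by most individual snapshots, as well as by their time average.

That rationally independent levels produce independent phases is the classical Kronecker–Weyl theorem. The difficulty is the variance of the resulting random sum, which must converge in $L^1$ and not just weakly. As in proofs of quantum ergodicity and its logarithmic rate [4,9], we dominate an infinite time average by a finite one. The new step is a Schatten-norm estimate that controls the length scale $\exp(-T^{3/2})$ by propagation up to time $T$, and that can be summed over all scales down to the wavelength.

Section 2 treats the pixel image of a Gaussian field. Section 3 gives the setting and the propagation estimates, and Section 4 the limit theorems. Section 5 compares a rectangle with and without an obstacle.

## 2. Morphological image analysis

Sample a function $F\ge0$ on a square lattice and color a closed pixel black if $F\ge\theta$ at its center. As in [2], $\chi$ is the number of black squares, minus edges, plus vertices. Equivalently,
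$$\chi=\sum_c(-1)^{\dim c}\,\mathbf 1[\max\nolimits_cF\ge\theta],\tag{1}$$
where $c$ runs over lattice sites, bonds and plaquettes, and the maximum is over the sites of $c$.

Let $\nu$ be an even probability measure on $\mathbb R^2$ with all moments finite and $\int\xi\xi^{\mathsf T}d\nu=\frac12k^2I$, $k>0$. Let $\Psi_\nu=A+iB$, where $A,B$ are independent centered stationary Gaussian fields with covariance $\frac12\int e^{iy\cdot\xi}d\nu$. Write $e_{a,\nu}(\theta)$ for the mean of (1) per unit area when $F=|\Psi_\nu|^2$ and the lattice spacing is $a$. We need a pixel version of Worsley's formula for chi-squared fields [10].

**Lemma 1.** *Fix $\theta_0>0$ and the law of $|\xi|$. Uniformly in $\nu$ and $\theta\ge\theta_0$,*
$$e_{a,\nu}(\theta)=X(\theta)+O(a^{4/5}),\qquad X(\theta)=\frac{k^2}{4\pi}(2\theta-1)e^{-\theta}.$$

*Proof.* For small $a$, ties between neighbors have probability zero. Assign each cell to its highest site and put $\epsilon_e=\mathbf 1[F(ae)<F(0)]$. Then $e_{a,\nu}=a^{-2}\mathbb E[\mathbf 1_{F(0)\ge\theta}\,\iota(F)]$, where
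$$\iota=\prod_{i=1,2}(1-\epsilon_{e_i}-\epsilon_{-e_i})-\sum_{s,s'=\pm1}\epsilon_{se_1}\epsilon_{s'e_2}(1-\epsilon_{se_1+s'e_2}).$$
This index vanishes if $F$ is strictly monotone in one coordinate on $[-a,a]^2$.

For $P(y)=v\cdot y+\frac12y^{\mathsf T}Yy$, integrate $\iota(P)$ over $v$. The product gives $a^2Y_{11}Y_{22}$, and the sum gives two triangles of area $a^2Y_{12}^2/2$. Thus $\int\iota(P)\,dv=a^2\det Y$.

By phase invariance we may condition on $\Psi_\nu(0)=r\ge\sqrt{\theta_0}$. Then $v=\nabla F(0)=2r\nabla A$ has law $N(0,r^2k^2I)$ and is independent of
$$Y=\nabla^2F(0)-2\nabla A\nabla A^{\mathsf T}=2r\nabla^2A+2\nabla B\nabla B^{\mathsf T}.$$
Outside an event of unconditional probability $O(a^3)$, the $C^3$ norm of $\Psi_\nu$ on the unit disc is at most $a^{-1/20}$. Then $\iota(F)\ne\iota(P)$ requires $|v|\le Ca^{9/10}$ and $|P(ae)|\le Ca^{29/10}$ for one of the eight neighbors. Given $Y$, such $v$ fill an area $O(a^{14/5})$. Replacing the density of $v$ by its value at zero gives
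$$e_{a,\nu}(\theta)=\int_\theta^\infty\frac{\mathbb E[\det Y\mid r]}{2\pi r^2k^2}\,e^{-r^2}d(r^2)+O(a^{4/5}).$$
Gaussian regression gives $\nabla^2A=-\frac12k^2A\,I+Z$, with $Z$ centered and independent of $A(0)$. Stationarity gives $\mathbb E\det\nabla^2A=0$, so $\mathbb E\det Z=-k^4/8$. Since $\mathbb E|\nabla B|^2=k^2/2$, we get $\mathbb E[\det Y\mid r]=k^4r^2(r^2-\frac32)$. Integration finishes the proof. ∎

## 3. Method

The billiard $\Omega$ is a bounded connected Lipschitz domain, scaled to have area one. Its boundary consists of finitely many compact smooth arcs that meet only at their endpoints, called corners. The curvature is everywhere zero or dispersing. We use two hypotheses.

**(E)** There is a closed group $G\subset O(2)$, containing a rotation other than $\pm I$, such that the time average of any bounded $\varphi(x,\xi)$ under the billiard flow $\Phi^t$ is almost everywhere $\int_G\int_\Omega\varphi(x,\rho\xi)\,dx\,d\rho$.

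**(N)** The Dirichlet eigenvalues, listed with multiplicity, are linearly independent over $\mathbb Q$.

Ergodic billiards satisfy (E) with $G=O(2)$. By Kerckhoff, Masur and Smillie [11], so do rational polygons whose side reflections generate a dihedral group $G$ of order at least six.

Put $H=-h^2\Delta$ with Dirichlet conditions, and $U_t=e^{-itH/2h}$. For a Schwartz function $f$, let $f_q(x)=h^{-1}f((x-q)/h)$, restricted to $\Omega$. The wave packet is $\psi_t=U_tg_q$, extended by zero, where $g$ is a fixed Schwartz profile, for instance a Gaussian. We take $\|g\|_2=1$ and set $k=\|\nabla g\|_2$. The units of [2] correspond to $h=\lambda$ and $k=2\pi$.

Let $\chi(t,\theta)$ be (1) for $F=|\psi_t|^2$ on a lattice of spacing $ah$. The threshold is thus measured in units of the mean density. Define
$$\langle\!\langle\,\cdot\,\rangle\!\rangle=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\mathbb E(\,\cdot\,)\,dt,$$
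where $\mathbb E$ averages uniformly over the launch point $q\in\Omega$ and over translations of the lattice.

For fixed $q$ the domains $(\Omega-q)/h$ exhaust the plane, so their Laplacians converge to the free one in the strong resolvent sense. Hence, for bounded continuous $\varphi$,
$$\langle\varphi(H)f_q,f_q\rangle\to(2\pi)^{-2}\int\varphi(|\xi|^2)|\hat f|^2d\xi.\tag{2}$$

### Removing singular orbits

Let $\mathcal A$ be the class of $f$ with $\hat f\in C_c^\infty(\mathbb R^2\setminus\{0\})$. For the rest of this section $g,f\in\mathcal A$, with Fourier supports in $|\xi|\le\Theta$. For large $T$, set
$$\delta=T^{-2},\qquad t_0=\delta/(20\Theta),\qquad\text{and assume}\quad h\le\exp(-T^{3/2}).$$
Constants $C,c$ do not depend on $T$ or $h$. The letter $R$ denotes a bound $\exp(CT^{5/4})$, where $C$ may change between occurrences. Thus $Rh^c\le1/T$ for each fixed $c>0$ and large $T$. We call a function *tame* if its derivatives of each fixed order are bounded by $R$.

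**Lemma 2.** *There is a tame $b\in C_c^\infty(\Omega\times S^1;[0,1])$ with $\int(1-b)\le CT^{-1/8}$ and the following property. For $(q,\omega)$ within $1/R$ of its support, $\operatorname{dist}(q,\partial\Omega)\ge\delta/2$, and the orbit of length $\Theta T+1$ has at most $T^{9/8}$ reflections. They are transversal and avoid the corners, and their positions and directions are locally tame functions of $(q,\omega)$.*

*Proof.* Call a line critical if it contains a corner or is tangent to a wall. Critical lines form finitely many smooth curves in the space of lines, so their $\delta$-neighborhood has measure $O(\delta)$. Other lines meet the boundary boundedly many times. The invariant measure of the collision map is the measure on lines [12].

A uniformly chosen orbit of length $\Theta T+2$ therefore has, on average, $O(T)$ reflections and $O(T\delta)$ flights in that neighborhood. By Markov's inequality, outside a set of measure $O(T^{-1/8})$ it has at most $T^{9/8}$ reflections, has no such flight, and starts at least $\delta$ from the boundary.

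A line at distance at least $\delta/2$ from the critical ones meets the walls at angles at least $c\delta$, and at least $c\delta$ from the corners. Its intersections keep their order as it moves. By the implicit function theorem, one reflection has derivatives of order $m$ at most $\delta^{-C_m}$. A composition of $T^{9/8}$ reflections has derivatives at most $\exp(C_mT^{9/8}\log T)\le R$. By induction on the reflections, the stated properties persist within $1/R$ of the retained set. Mollify the indicator of a smaller such neighborhood to obtain $b$. ∎

Consider paths $\gamma$ from $q$ to $x$ with initial direction $\omega_\gamma$, where $(q,\omega_\gamma)\in\operatorname{supp}b$. Let $\gamma$ have length $L_\gamma\in[c\delta,\Theta T]$, final direction $\omega'_\gamma$ and $n_\gamma$ reflections. Let $J_\gamma$ be the absolute Jacobian of $(L,\omega)\mapsto x$. Along an orbit $J$ is continuous and piecewise linear, with initial slope one. Its slope cannot decrease at a flat or dispersing wall [12], so $J_\gamma\ge L_\gamma$.

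Apply the inverse function theorem for each number of reflections, extending the last flight as a line. It shows that at most $R$ paths join $q$ to $x$, and that each continues tamely over a $1/R$-neighborhood of $(q,x)$. If $x$ is at least $\delta/2$ from the boundary, distinct paths have $(L_\gamma,\omega_\gamma)$ at least $1/R$ apart.

### Propagation

Put $\sigma_g(q,\xi)=b(q,\xi/|\xi|)\hat g(\xi)$, and let $g_q^T$ be the packet $g_q$ with $\hat g$ replaced by $\sigma_g(q,\cdot)$. Define
$$u(t,q,x)=h^{-1}\langle U_tg_q^T,f_x^T\rangle.$$
Fix an even $W\in C_c^\infty(-1,1)$ with $W\ge0$, $\hat W\ge0$ and $\int W=1$, and let $W_T(t)=T^{-1}W(t/T)$. Let $W_T^\circ=W_T\,(1-\zeta(t/t_0))$, where $\zeta\in C_c^\infty((-2,2);[0,1])$ equals one on $[-1,1]$. Norms of kernels are taken in $(q,x)$.

**Lemma 3.** *(a) The kernel $N=\int_{|t|\le2t_0}|u|^2dt$ satisfies*
$$N\le\frac C{h+|x-q|}+N',\qquad\|N'\|_2\le CT^{5/8}.$$

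*(b) The kernel $K_T=\int W_T|u|^2dt$ equals $K^{\rm cl}+K^0+K'$, where $0\le K^0\le CN/T$ and $\|K'\|_2\le Rh^{1/4}$. The function $K^{\rm cl}$ is tame and compactly supported in $\Omega^2$, and for bounded $\alpha,\beta$,*
$$\iint\alpha(q)\beta(x)K^{\rm cl}=\int W_T^\circ(t)\iint\alpha|\sigma_g|^2\cdot(\beta|\sigma_f|^2)\circ\Phi^t\,\frac{dq\,d\xi}{(2\pi)^2}\,dt.\tag{3}$$

*Proof.* (a) For $|t|\le2t_0$, non-stationary phase shows that the freely evolved packet and its derivatives are $O(Rh^m)$, for every $m$, outside the disc of radius $\delta/4$ about $q$. A cutoff and Duhamel's formula let us replace $U_t$ by free evolution, with $L^2$ error $Rh^3$. Plancherel's theorem in $t$ then gives
$$N\le Ch^{-1}\int|I_r|^2r\,dr+Rh^4,\qquad I_r=\int_{S^1}e^{ir(x-q)\cdot\omega/h}\sigma_g(q,r\omega)\overline{\sigma_f(x,r\omega)}\,d\omega,$$
where $r$ ranges over a fixed compact subset of $(0,\infty)$.

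With $y=(x-q)/h$, stationary phase gives $|I_r|\le C|y|^{-1/2}+R|y|^{-3/2}$. This proves the pointwise bound for $|y|\ge R_1$, with $R_1$ of the form $R$.

For $|y|\le R_1$, replace $\sigma_f(x,\cdot)$ by $\sigma_f(q,\cdot)$ at a cost $Rh$ in $I_r$. Now use the Hardy–Littlewood majorant argument. Expand $\int|I_r|^4e^{-|y|^2/R_1^2}dy$ as a fourfold angular integral. A Gaussian has positive Fourier transform, so replacing the amplitude by its supremum norm can only increase the integral. Hence
$$\int_{|y|\le R_1}|I_r|^4dy\le C+C\int J_0(r|y|)^4e^{-|y|^2/R_1^2}dy\le C\log R_1\le CT^{5/4},$$
where $J_0$ is the Bessel function. Since $dx=h^2dy$, this bounds $\|N'\|_2^2$ for $N'=N\mathbf 1_{|y|\le R_1}$.

(b) Take $K^0=\int(W_T-W_T^\circ)|u|^2dt$. Exchanging $(g,q)$ with $(f,x)$ reverses time, so it suffices to treat $t_0\le t\le T$. Use the WKB function
$$w(t,x)=\sum_\gamma A_\gamma e^{iL_\gamma^2/2th},\qquad A_\gamma=\frac{(-1)^{n_\gamma}}{2\pi it}\Big(\frac{L_\gamma}{J_\gamma}\Big)^{1/2}\sigma_g(q,L_\gamma\omega_\gamma/t).$$
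At $t_0$ only the direct path contributes. The explicit free kernel, with $e^{ih|y|^2/2t_0}$ replaced by one, gives $\|w(t_0)-U_{t_0}g_q^T\|_2\le Rh$.

The function $w$ is smooth on $\overline\Omega$ and vanishes near the corners. It vanishes on the walls because incident and reflected terms cancel. Since $|\nabla L|=1$ and $\Delta L=\partial_LJ/J$, the phases and amplitudes solve the eikonal and transport equations. Therefore
$$(ih\partial_t+\tfrac12h^2\Delta)w=\tfrac12h^2\sum_\gamma(\Delta A_\gamma)e^{iL_\gamma^2/2th}=O(Rh^2),$$
and Duhamel's formula gives $\|w(t)-U_tg_q^T\|_2\le Rh$.

The map $\psi\mapsto h^{-1}\langle\psi,f_x^T\rangle$ is dominated by convolution with $Rh^{-2}(1+|x|/h)^{-3}$. It thus has norm at most $Rh^{-1/2}$ from $L^2$ to $L^4$. Taylor expansion of $w(t,x+hy)$ in $y$ gives
$$u=\sum_\gamma A_\gamma\,\overline{\sigma_f(x,L_\gamma\omega'_\gamma/t)}\,e^{iL_\gamma^2/2th}+O_{L^4}(Rh^{1/2}).$$

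Insert this into $\int W_T^\circ|u|^2dt$. The diagonal terms define $K^{\rm cl}$, and the substitution $\xi=L\omega/t$ gives (3). Integration by parts in $t$ bounds each cross term by $R\min(1,h/|L_\gamma-L_{\gamma'}|)$.

Where two contributing paths have $|L_\gamma-L_{\gamma'}|\le h^{1/2}$, their separation gives
$$|\nabla_q(L_\gamma-L_{\gamma'})|=|\omega_\gamma-\omega_{\gamma'}|\ge1/R.$$
Covering $\Omega^2$ by boxes of side $1/R$ shows that this happens on a set of measure at most $Rh^{1/2}$. The cross terms thus have $L^2$ norm at most $Rh^{1/4}$. ∎

## 4. Results 2D

Write $[v]=|v\rangle\langle v|$. Let $\mathcal D$ be the infinite time average of conjugation by $U_t$. It is an orthogonal projection on Hilbert–Schmidt operators, preserves positivity, and contracts the trace and operator norms. The time-averaged state is $\Gamma(q)=\mathcal D[g_q]$. With $D=-i\nabla$, define its mean momentum distribution $\nu_h$ by
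$$\int p\,d\nu_h=\int_\Omega\operatorname{Tr}\big(\Gamma(q)p(hD)\big)\,dq.$$

The first theorem needs no spectral hypothesis.

**Theorem 1.** *Assume (E). As $h\to0$ the measures $\nu_h$ are tight. Every limit $\nu$ is a $G$-invariant probability measure with the same radial law as $(2\pi)^{-2}|\hat g|^2d\xi$. If $\nu_h\to\nu$ along a sequence, then for every bounded continuous $p$,*
$$\lim_{\tau\to\infty}\frac1\tau\int_0^\tau|p(hD)\psi_t(x)|^2dt\ \longrightarrow\ \int|p|^2d\nu\quad\text{in }L^1(\Omega^2,dq\,dx).\tag{4}$$

Taking $p=1$, the time-averaged density becomes uniform in total variation for most launch points. For ergodic billiards $\nu$ is unique, so no subsequence is needed.

*Proof.* First take $g,f\in\mathcal A$. For families $\Gamma_1,\Gamma_2$ of self-adjoint trace-class operators, supported in a fixed bounded subset of $\mathbb R^2$, put
$$(\Gamma_1|\Gamma_2)(q,x)=h^{-2}\operatorname{Tr}\Gamma_1(q)\Gamma_2(x).$$
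With $\tilde\Gamma(x)=\mathcal D[f_x]$, the left side of (4) for $p=\overline{\hat f}$ is $M=M^{g,f}=(\Gamma|\tilde\Gamma)$. We extend these families by zero outside $\Omega$.

Let $V_\Gamma\alpha=h^{-1}\int\alpha(q)\Gamma(q)\,dq$, a map from $L^2$ to the Hilbert–Schmidt operators. Then $(\Gamma_1|\Gamma_2)$ is the kernel of $V_{\Gamma_1}^*V_{\Gamma_2}$. Set $\|\Gamma\|_{(1)}=\int\operatorname{Tr}|\Gamma(q)|\,dq$, and let $\|\Gamma\|_{(4)}$ be the Schatten 4-norm of $V_\Gamma$. We have
$$\|(\Gamma_1|\Gamma_2)\|_1\le C\|\Gamma_1\|_{(4)}\|\Gamma_2\|_{(4)},\tag{5}$$
$$\|(\Gamma_1|\Gamma_2)\|_1\le C\|\Gamma_1\|_{(1)}\quad\text{if }\ \Gamma_2\ge0,\ \ h^{-2}\!\int\Gamma_2\le C.\tag{6}$$
The first follows from Hölder's inequality for Schatten norms, and the second from $|\operatorname{Tr}\Gamma_1\Gamma_2|\le\operatorname{Tr}|\Gamma_1|\Gamma_2$.

The condition in (6) holds for $\Gamma$ and $\tilde\Gamma$ because $h^{-1}\langle\psi,f_x\rangle=\overline{\hat f}(hD)\psi(x)$. It holds for $\mathcal D[f_x^T]$ by the Calderón–Vaillancourt theorem, since $Rh^{1/2}\le1$. Mollification preserves it.

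*Step 1: compactness in $L^1$.* Put $T_l=2^l$ and $\varepsilon_l=\exp(-T_l^{3/2})$, and let $n$ be the largest index with $\varepsilon_n\ge h$. For $l\le n$ let $S_l$ be convolution with a fixed nonnegative mollifier scaled to radius $\varepsilon_l$. Put $S_{n+1}=I$ and $P_l=S_{l+1}-S_l$.

Let $\Gamma^l(q)=\mathcal D[g_q^{T_l}]$. Lemma 2 gives
$$\|\Gamma-\Gamma^l\|_{(1)}\le CT_l^{-1/16}.\tag{7}$$

Since $\hat W\ge0$ and $\hat W(0)=1$, the projection $\mathcal D$ is dominated, as a quadratic form, by the time average with weight $W_s$, for any $s>0$. Taking $f=g$ and $T=T_l$ in Lemma 3, we obtain $0\le V_{\Gamma^l}^*V_{\Gamma^l}\le K_{T_l}$ as operators.

Lemma 3(a) gives
$$\|S_lN\|_2+\|S_{l+1}N\|_2\le C(\log\varepsilon_{l+1}^{-1})^{1/2}+CT_l^{5/8}\le CT_l^{3/4}.$$
This includes $l=n$, because $h>\varepsilon_{n+1}$. Also $\|P_lK^{\rm cl}\|_2\le R\varepsilon_l$. The Hilbert–Schmidt norm is monotone on positive operators, so
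$$\|P_l\Gamma^l\|_{(4)}^2\le\|P_lK_{T_l}P_l^*\|_{\rm HS}\le R\varepsilon_l+CT_l^{-1/4}+Rh^{1/4}\le CT_l^{-1/4}.\tag{8}$$
The weight $W_{t_0}$ gives a kernel bounded by $CN/t_0$, and in the same way $\|S_l\Gamma^l\|_{(4)}\le CT_l^{3/2}$.

These estimates also hold for $\tilde\Gamma$. Since $I=S_m+\sum_{l=m}^nP_l$, for large $m\le n$ we can write
$$\tilde\Gamma=\Gamma'+\Gamma'',\qquad\Gamma'=S_m\tilde\Gamma^m+\sum_{l=m}^nP_l\tilde\Gamma^l,$$
with $\|\Gamma'\|_{(4)}\le CT_m^{3/2}$ and $\|\Gamma''\|_{(1)}\le CT_m^{-1/16}$. Acting in the variable $q$,
$$P_lM=(P_l(\Gamma-\Gamma^l)|\tilde\Gamma)+(P_l\Gamma^l|\Gamma'')+(P_l\Gamma^l|\Gamma').$$
Use (6) for the first two terms, noting that $P_l\Gamma^l$ is a difference of two families that satisfy its condition. Use (5) and (8) for the third. With $m=\lfloor l/24\rfloor$,
$$\|P_lM\|_1\le C\big(T_l^{-1/16}+T_m^{-1/16}+T_l^{-1/8}T_m^{3/2}\big)\le C\,2^{-l/384}.$$
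Summing over scales and repeating the argument in $x$ gives
$$\|M-(S_l\otimes S_l)M\|_1\le C\,2^{-l/384}\qquad\text{uniformly in }h\le\varepsilon_l.\tag{9}$$

*Step 2: the weak limit.* Let $\alpha,\beta$ be bounded real functions on $\Omega$, let $\bar\beta=\int\beta$, and let $\rho\in G$. By (E), the observable
$$\varphi(x,\xi)=\beta(x)|\hat f(\xi)|^2-\bar\beta\,|\hat f(\rho\xi)|^2$$
has time average zero. Put
$$B_T=h^{-1}\mathcal D\int_\Omega\big(\beta(x)[f_x^T]-\bar\beta\,[(f\circ\rho)_x^T]\big)dx.$$
By (6), (7) and $\|V_\Gamma\alpha\|_{\rm HS}^2\le\|\alpha\|_\infty^2\|M^{g,g}\|_1\le C$,
$$\Big|\iint\alpha(q)\big(\beta(x)M^{g,f}-\bar\beta M^{g,f\circ\rho}\big)\Big|\le C\|B_T\|_{\rm HS}+CT^{-1/16}.\tag{10}$$
Dominate $\mathcal D$ by the $W_T$-average again and apply Lemma 3 to the four resulting kernels. Since $\|K^0\|_1\le CT^{-3/8}$, formula (3) and Lemma 2 give
$$\limsup_{h\to0}\|B_T\|_{\rm HS}^2\le(2\pi)^{-2}\int W_T(t)\langle\varphi,\varphi\circ\Phi^t\rangle\,dt+CT^{-1/16}.$$
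The mean ergodic theorem sends the right side to zero as $T\to\infty$. So the left side of (10) tends to zero with $h$.

Let $c_h=\iint M$. Using this with $\rho=I$, in both variables, shows that $(S_l\otimes S_l)(M-c_h\mathbf 1_{\Omega^2})\to0$ pointwise and boundedly for fixed $l$. Together with (9), and with (10) for $\alpha=\beta=1$, this gives
$$\|M^{g,f}-c_h\|_{L^1(\Omega^2)}\to0,\qquad\iint(M^{g,f}-M^{g,f\circ\rho})\to0.\tag{11}$$
By (6) and the density of $\mathcal A$ in $L^2$, (11) extends to all Schwartz $g$.

*Step 3: the constant.* We have $c_h=\int|\hat f|^2d\nu_h+o(1)$. Indeed, the contribution of $x\notin\Omega$ to the integral is at most $C\int_{x\notin\Omega}\|f_x\|_{L^2(\Omega)}^2dx\to0$.

Suppose $|\hat f(\xi)|^2=\varphi(|\xi|^2)$, and put $Q=h^{-2}\int_\Omega[f_x]\,dx$ and $c_*=(2\pi)^{-2}\int|\hat f|^4$. Plancherel's theorem, (2) and Weyl's law give, respectively,
$$h^2\operatorname{Tr}Q^2\le c_*,\qquad h^2\operatorname{Tr}Q\varphi(H)\to c_*,\qquad h^2\operatorname{Tr}\varphi(H)^2\to c_*.$$
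Hence $\|Q-\varphi(H)\|_{\rm HS}=o(1/h)$. The operator $\bar\Gamma=\int\Gamma$ has norm at most $Ch^2$ and trace at most one, so $\|\bar\Gamma\|_{\rm HS}\le Ch$. By (2),
$$c_h=\operatorname{Tr}\bar\Gamma Q=\operatorname{Tr}\bar\Gamma\varphi(H)+o(1)\to(2\pi)^{-2}\int|\hat f|^2|\hat g|^2.$$
Since $\nu_h$ has mass at most one, this proves tightness and identifies the radial law. Equation (11) gives $G$-invariance, and (4) for $p=\overline{\hat f}$.

Finally, replacing $p$ by $p'$ changes the square root of the left side of (4) by at most $\|p-p'\|_{L^2(\nu_h)}$ in $L^2$. Since $\nu(\{0\})=0$, approximation gives all bounded continuous $p$. ∎

We now turn to single snapshots. Fix $a>0$ and $y_1,\dots,y_m\in\mathbb R^2$, and let $Z$ be the set of pixel centers in $\Omega$. The local statistics of a snapshot are described by the measure
$$\mathcal L=(ah)^2\sum_{x\in Z}\delta_{(\psi_t(x+hy_1),\dots,\psi_t(x+hy_m))},$$
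which has mass $1+O(h)$. Let $d$ be the $L^2(e^{-|c|^2}dc)$ distance between characteristic functions. For these measures, convergence in $d$ to a probability law is equivalent to weak convergence.

**Theorem 2.** *Assume (E) and (N). If $\nu_h\to\nu$ along a sequence, and $\mathcal L_\nu$ is the law of $(\Psi_\nu(y_i))_{i\le m}$, then $\langle\!\langle d(\mathcal L,\mathcal L_\nu)^2\rangle\!\rangle\to0$. Moreover, for every $\theta_0>0$,*
$$\lim_{a\to0}\ \limsup_{h\to0}\ \Big\langle\!\!\Big\langle\,\sup_{\theta\ge\theta_0}\Big|h^2\chi(t,\theta)-\frac{k^2}{4\pi}(2\theta-1)e^{-\theta}\Big|\,\Big\rangle\!\!\Big\rangle=0.\tag{12}$$

*Proof.* By (N) the eigenvalues $\lambda_j$ are simple, with real eigenfunctions $\phi_j$, so $\nu$ is even. Its $G$-invariance and radial law give $\int\xi\xi^{\mathsf T}d\nu=\frac12k^2I$. Thus Lemma 1 applies to $\nu$.

For the first assertion it suffices, by dominated convergence in $c$, to prove
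$$\Big\langle\!\!\Big\langle\,\Big|(ah)^2\sum_{x\in Z}e^{i\operatorname{Re}p(hD)\psi_t(x)}-e^{-v/4}\Big|^2\Big\rangle\!\!\Big\rangle\to0,\qquad v=\int|p|^2d\nu,\tag{13}$$
for $p(\xi)=\sum c_ie^{iy_i\cdot\xi}$. Approximation in $L^2(\nu)$ again reduces this to $p=\overline{\hat f}$ with $f\in\mathcal A$. Then
$$p(hD)\psi_t(x)=\sum_jz_j(x)e^{-ith\lambda_j/2},\qquad z_j(x)=h^{-1}\langle g_q,\phi_j\rangle\langle\phi_j,f_x\rangle.$$
The expression averaged in (13) is bounded and continuous in $\psi_t\in L^2$. By Kronecker–Weyl, its time average is its expectation over independent uniform phases $\vartheta_j$. For such phases,
$$\mathbb E\,e^{i\operatorname{Re}\sum z_je^{i\vartheta_j}}=\prod_jJ_0(|z_j|)=e^{-\sum|z_j|^2/4}+O\Big(\sum_j|z_j|^4\Big).\tag{14}$$
We need three facts.

First, $\sum|z_j(x)|^2=M(q,x)\to v$ in measure, by Theorem 1.

Second, $\max_j|z_j(x)|\to0$ in measure. Fix $E$ and a compact $\Omega'\subset\Omega$. Sogge's spectral cluster estimate [13], applied on a flat torus to $\phi_j$ times an interior cutoff, gives $\|\phi_j\|_{L^6(\Omega')}\le C\lambda_j^{1/12}$. For $h^2\lambda_j\le E$, both $h^{-1}\langle\phi_j,f_x\rangle$ and $h^{-1}\langle\phi_j,g_q\rangle$ therefore have interior $L^6$ norm $O(h^{-1/6})$. There are $O(h^{-2})$ such $j$, so
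$$\iint_{\Omega'\times\Omega'}\sum_{h^2\lambda_j\le E}|z_j|^6\le Ch^{-2}h^6h^{-2}=Ch^2.$$
The other terms satisfy $\iint\sum|z_j|^2\le C\int\|\mathbf 1_{H>E}\,g_q\|^2dq$. By (2), the limit of this bound is small for large $E$.

Third, distinct pixels decorrelate. The Gram matrix of the unrestricted packets $f_x$, $x\in Z$, decays rapidly off the diagonal, so $\sum_{x\in Z}[f_x]\le C_a$. Hence
$$(ah)^4\sum_{x,x'\in Z}\Big|\sum_jz_j(x)\overline{z_j(x')}\Big|^2=a^4\sum_{x,x'\in Z}|\langle\Gamma(q)f_{x'},f_x\rangle|^2\le C_a\sum_j|\langle g_q,\phi_j\rangle|^4.$$
This tends to zero, because the limiting spectral measure in (2) has no atoms.

Now expand the square in (13). After averaging over lattice translations, each of $x,x'$ has density $1+O(h)$ on $\Omega$. Apply (14) to $z_j(x)$ and to $z_j(x)-z_j(x')$. The three facts give the limits $e^{-v/4}$ and $e^{-v/2}$, which proves (13).

For (12), take the $y_i$ to be the four corners of a plaquette of side $a$. By (1), up to $O(h)$, the quantity $a^2h^2\chi$ is a signed sum of four terms $\mathcal L\{w:\max_{i\in I}|w_i|^2\ge\theta\}$. Their limits are continuous in $\theta$, so weak convergence is uniform in $\theta$. Thus $\langle\!\langle\sup_{\theta\ge\theta_0}|h^2\chi-e_{a,\nu}|\rangle\!\rangle\to0$. Every sequence $h\to0$ has a subsequence along which $\nu_h$ converges, and Lemma 1 is uniform in $\nu$. This proves (12). ∎

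The curve $X$ has its maximum at $\theta=3/2$. With the maximum taken over $\theta\ge\theta_0$, for any fixed $\theta_0\le3/2$, the limiting value is
$$\mu(\chi)=\frac{k^2}{2\pi}e^{-3/2}.\tag{15}$$
For $k=2\pi$ this is $1.4019\ldots$, slightly above the values that [2] found for billiards about thirteen wavelengths across. For the billiards covered here, (12) and (15) also prove two other observations of [2]: the maximum is proportional to the energy, and $\chi$ has no large fluctuations at most times.

## 5. Transition to chaos

Let $\Omega_0=(0,d_1)\times(0,d_2)$ with $d_1d_2=1$. In the empty rectangle we fit the packet to the walls by summing over its mirror images. This changes $g_q$ by $o(1)$ in $L^2$. Such a change does not affect (13), so it is also allowed in Theorem 2.

**Proposition 1.** *If $g=g_1\otimes g_2$ and $\operatorname{supp}\hat g_i\subset[-k_i,k_i]$, then every snapshot in $\Omega_0$ satisfies $h^2\chi(t,\theta)\le k_1k_2/\pi^2$ for all $\theta>0$.*

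*Proof.* The wave function is a product of sine polynomials of degrees $N_i\le k_id_i/(\pi h)$. The squared modulus of the $i$th factor is a polynomial of degree at most $2N_i$ in $\cos(\pi x_i/d_i)$. It has at most $N_i$ local maxima in $(0,d_i)$, so its sampled sequence has at most $N_i$ peaks $s_{n-1}<s_n\ge s_{n+1}$.

In each black component, the lexicographically first brightest pixel is a peak in both coordinates. There are therefore at most $N_1N_2$ components, and $\chi$ is the number of components minus the number of holes. ∎

For a narrow-band packet with wave vector $2\pi(\cos\alpha,\sin\alpha)$, the bound tends to $2|\sin2\alpha|$ as the bandwidth shrinks. This is below $2\pi e^{-3/2}$ for every direction within $22^\circ$ of a wall. Its mean over all directions is
$$4/\pi=1.273\ldots<2\pi e^{-3/2}.\tag{16}$$

Now insert an obstacle. Let $\mathcal B$ be compact and convex with $0$ in its interior. Put $\Omega_r=\Omega_0\setminus(x^0+r\mathcal B)$ for those $r>0$ for which the obstacle lies inside $\Omega_0$. The analytic continuation argument below follows the approach to generic non-resonance of Privat and Sigalotti [14].

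**Theorem 3.** *Suppose that $d_1^2/d_2^2$ is irrational and that $w_1=e^{i\pi x^0_1/d_1}$ and $w_2=e^{i\pi x^0_2/d_2}$ are algebraically independent. Then $\Omega_r$ satisfies (N) for all but countably many $r$. For these $r$, after scaling to area one, (12) holds in both of the following cases:*

1. *$\mathcal B$ has smooth boundary with positive curvature.*
2. *$\mathcal B$ is a polygon whose sides make angles in $\pi\mathbb Q$ with the axes, and some side is parallel to neither axis.*

Almost every center is allowed. By the Lindemann–Weierstrass theorem, $x^0=(d_1/\pi,\sqrt2\,d_2/\pi)$ is an explicit example.

*Proof.* Locally in $r$, pull $\Omega_r$ back to a fixed domain by diffeomorphisms that depend affinely on $r$. Analytic perturbation theory [15] lists the spectrum, with multiplicity, as analytic functions $\Lambda_i(r)$ on the whole parameter interval. They are nondecreasing, by domain monotonicity.

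The spectrum of $\Omega_0$ is simple, and no eigenfunction vanishes at $x^0$. Ozawa's formula, proved for general bounded planar domains and connected holes in [16], gives for each $j$
$$\lambda_j(\Omega_r)=\lambda_j(\Omega_0)+\frac{2\pi\phi_j(x^0)^2+o(1)}{|\log r|}\qquad(r\to0).$$
Each branch is bounded as $r\to0$. It therefore agrees for small $r$ with a single $\lambda_j(\Omega_r)$, and different branches have different $j$.

Suppose (N) fails for uncountably many $r$. Then one nontrivial finite integer relation among the branches holds on an uncountable set, and hence identically. Its coefficient of $1/|\log r|$ gives
$$\sum_{m,n\ge1}c_{mn}\sin^2(m\pi x^0_1/d_1)\sin^2(n\pi x^0_2/d_2)=0,$$
with integers $c_{mn}$ not all zero. This is a Laurent polynomial in $w_1,w_2$ with rational coefficients, in which $w_1^{2m}w_2^{2n}$ has coefficient $c_{mn}/16$. That contradicts algebraic independence.

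It remains to check (E). In case 1 the flow is a factor of a Sinai billiard on a torus with four scatterers, and so is ergodic [12]. In case 2 the billiard is a rational polygon with at least three reflection axes, and [11] applies. ∎

In the short-wavelength limit, the direction-averaged value of $\mu(\chi)$ thus jumps from at most $4/\pi$ to $2\pi e^{-3/2}$ when an arbitrarily small obstacle of non-exceptional size is inserted. This is a rigorous counterpart of the sharp transition seen in [2] for the lemon billiard. In case 2 each orbit takes only finitely many directions, so the jump requires neither ergodicity nor exponential instability.

## 6. Conclusion

For semi-dispersing billiards satisfying (E) and (N), we have proved that most snapshots of a wave packet are locally Gaussian, with the infinite-time limit taken first. This determines the entire Euler characteristic curve, and both hypotheses hold for explicit families of obstructed rectangles. The test of [2], averaged over launch directions, separates these from the empty rectangle. In the same limit it cannot separate chaotic billiards from pseudo-integrable ones.

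The results hold for most launch points, and the integrable bound is proved only for rectangles with band-limited product packets. Focusing walls are not covered, because Lemma 3 requires the absence of caustics. Three dimensions are not covered either: there the short-time kernel has a power divergence in $L^2$, and (8) needs a logarithmic one.
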